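\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Mv}{\mathcal{M}_v}
\newcommand{\Mw}{\mathcal{M}_w}

\begin{document}
\title[Minimal binary frame templates]{A Short Proof of the Classification of Minimal Binary Frame Templates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Grace and Van Zwam determined the minimal nontrivial \textit{binary frame templates}. We give a short, self-contained proof of their theorem, with explicit constants. A laminar family replaces the main case analysis, and one separation handles conforming and coconforming matroids together. We count the \textit{$y$-shift} among the operations that define a template minor. The original proof relies on this although the original definition omits it, and we show that the theorem is false if the operation is left out.
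\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

Geelen, Gerards, and Whittle~\cite{ggw15} introduced frame templates in order to describe the highly connected members of minor-closed classes of representable matroids. Their structure theorem was later amended in~\cite{gvz18}; nothing here depends on it. In the binary case, a template prescribes a bounded modification of a matrix with at most two nonzero entries in each column.

For example, the Fano matroid $F_7$ is represented by
\begin{equation}
\label{fano}
\left[
\begin{array}{cccccc|c}
1&0&0&1&1&0&1\\
0&1&0&1&0&1&1\\
0&0&1&0&1&1&1
\end{array}
\right].
\end{equation}
This matrix arises from a representation of a graphic matroid by appending one arbitrary column, which is the modification prescribed by the template $\Phi_{Y_0}$. It also has at most one nonzero entry per column outside its first two rows. Columns of this kind are allowed by the template $\Phi_{Y_1}$.

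Grace and Van Zwam~\cite{gvz17} defined a preorder $\preceq$ on templates, whose least element $\Phi_0$ produces only the graphic matroids. Their main result, which they applied to growth rates and to 1-flowing matroids, is the following~\cite[Theorem 3.19]{gvz17}. The definitions are given in Sections~\ref{Preliminaries} and~\ref{Reducing}.

\begin{theorem}
\label{main}
Every binary frame template $\Phi$ satisfies at least one of the following.
\begin{itemize}
\item[(i)] $\Phi\sim\Phi_0$.
\item[(ii)] $\Phi'\preceq\Phi$ for some $\Phi'\in\{\Phi_X,\Phi_C,\Phi_{CX},\Phi_{Y_0},\Phi_{Y_1}\}$.
\item[(iii)] For some positive integers $k$ and $l$, no simple, vertically $k$-connected matroid with at least $l$ elements virtually conforms or virtually coconforms to $\Phi$.
\end{itemize}
\end{theorem}

We prove this with $\Phi'\in\{\Phi_{Y_0},\Phi_{Y_1}\}$ in (ii), and with $k=|Y_0|+1$ and $l=2^{|Y_0|}$ in (iii).

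One definition needs a correction. The preorder is defined through a list of operations on templates. The proof in~\cite{gvz17} also uses the \textit{$y$-shift}, which is not on that list, on the strength of a lemma asserting that it respects the preorder~\cite[Lemma 3.9]{gvz17}. With the list exactly as printed, both that lemma and Theorem~\ref{main} are false, as we show in Section~\ref{Shifts}. We therefore add the $y$-shift to the list. This is the smallest repair that makes the lemma true, and we change nothing else.

The proof in~\cite{gvz17} first reduces to a template with trivial groups in which no circuit of the template's matrix has three elements in the set $Y_1$. It then makes separate rank calculations for conforming and coconforming matroids, and ends with a case analysis of overlapping stars in that matrix. We follow the same reduction, which Grace~\cite{g21} has extended to other fields; see also Nelson and Walsh~\cite{nw17}. Our version needs no standard form, and one construction covers the cases that led to $\Phi_C$ and $\Phi_{CX}$.

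The main simplification comes after the reduction. If $Y_0$ contains both a circuit and a cocircuit, then it gives a small separation in a matroid and in its dual alike, and (iii) holds. Otherwise $Y_0$ is coindependent or independent. In the first case (i) is immediate. In the second, the rows of a standard representation cut out a laminar family on $Y_1$, and one change of basis gives (i).

The passage from a laminar family to a forest is classical; see Edmonds and Giles~\cite{eg77}. Separations at $Y_0$ already appear in~\cite{gvz17,gvz18}. Sets that meet every circuit in at most two elements were studied by Seymour~\cite{s86} and recently by Geelen, Gerards, and Whittle~\cite{ggw26}, who obtain conclusions like that of Lemma~\ref{laminar} from connectivity hypotheses. We use none of these results.

Section~\ref{Preliminaries} recalls the definition of a template. Section~\ref{Reducing} contains the proof of Theorem~\ref{main}, and Section~\ref{Shifts} shows that the correction is necessary.

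\section{Preliminaries}
\label{Preliminaries}

Our matroid terminology is that of Oxley~\cite{o11}, and $M(A)$ is the vector matroid of a matrix $A$. Throughout, $\F=\mathrm{GF}(2)$. The \textit{weight} of a vector is its number of nonzero entries, and $e_i$ is the unit vector with its $1$ in position $i$. A \textit{frame matrix} is a binary matrix whose columns have weight at most two. The vector matroids of frame matrices are precisely the graphic matroids. A matroid $M$ on $E$ is \textit{vertically $k$-connected} if $U$ or $E-U$ is spanning whenever $r(U)+r(E-U)-r(M)<k-1$.

A \textit{binary frame template}, or just \textit{template}, is a tuple
\[\Phi=(C,X,Y_0,Y_1,A_1,\Delta,\Lambda).\]
Here $C$, $X$, $Y_0$, and $Y_1$ are disjoint finite sets. Writing $Q=C\cup Y_0\cup Y_1$, we require that $A_1\in\F^{X\times Q}$, that $\Delta$ is a subgroup of $\F^Q$, and that $\Lambda$ is a subgroup of $\F^X$. We omit the multiplicative group $\Gamma$ of~\cite{ggw15}, which is trivial over $\F$. Column $q$ of $A_1$ is denoted by $a_q$.

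The next definition is~\cite[Definition 2.2]{gvz17}, written column by column.

\begin{definition}
\label{conform}
Let $R$ be a finite set disjoint from $X$, and let $D\in\F^{R\times Q}$ be a matrix whose rows lie in $\Delta$. Denote its columns by $d_q$. Let $A$ be a matrix whose columns are the following vectors of $\F^X\oplus\F^R$:
\begin{itemize}
\item[(a)] the column $(a_q,d_q)$, labelled $q$, for each $q\in Q$;
\item[(b)] any number of columns $(\lambda,f)$, where $\lambda\in\Lambda$ and $f$ has weight at most two;
\item[(c)] any number of columns $(a_y,d_y+u)$, where $y\in Y_1$ and $u$ has weight at most one.
\end{itemize}
Then $A$, and every matroid isomorphic to $M(A)/C\backslash Y_1$, \textit{virtually conforms} to $\Phi$. The class of these matroids is $\Mv(\Phi)$, and their duals \textit{virtually coconform} to $\Phi$.
\end{definition}

\section{Reducing a Template}
\label{Reducing}

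We begin with the operations that define the preorder.

\begin{definition}
\label{operations}
A \textit{template minor} of $\Phi$ is a template obtained from $\Phi$ by a sequence, possibly empty, of the following operations.
\begin{itemize}
\item[(T1)] Replace $\Lambda$ or $\Delta$ by a subgroup.
\item[(T2)] \textit{Delete} $y\in Y_0\cup Y_1$: remove column $y$ from $A_1$ and coordinate $y$ from $\Delta$.
\item[(T3)] Apply an elementary row operation to both $A_1$ and $\Lambda$, or remove a row $x\in X$ on which both vanish.
\item[(T4)] \textit{Contract} $q\in C\cup Y_0$, in one of two situations. If $a_q=e_x$, and either $\Lambda$ vanishes at $x$ or $\Delta$ vanishes at $q$, add $\delta_q$ times row $x$ of $A_1$ to each $\delta\in\Delta$, and then remove $x$ and $q$. If $a_q=0$ and $\Delta$ vanishes at $q$, remove $q$.
\item[(T5)] \textit{Shift} $y\in Y_1$: move it from $Y_1$ to $Y_0$.
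\end{itemize}
Let $\Mw(\Phi)$ be the union of the classes $\Mv(\Phi')$ over all template minors $\Phi'$ of $\Phi$. We write $\Phi'\preceq\Phi$ if $\Mw(\Phi')\subseteq\Mw(\Phi)$, and $\Phi'\sim\Phi$ if the two classes are equal.
\end{definition}

Operations (T1)--(T4) generate the same templates as operations (1)--(12) of~\cite{gvz17}, and (T5) is the $y$-shift. Every template minor $\Phi'$ of $\Phi$ satisfies $\Phi'\preceq\Phi$. Since (T3) turns any nonzero column into a unit vector, we can contract $q\in C\cup Y_0$ whenever $\Delta$ vanishes at $q$, and also whenever $\Lambda=\{0\}$ and $a_q\neq0$. This replaces $M(A_1)$ by $M(A_1)/q$, and $\Lambda$ by its image in $\F^X/\langle a_q\rangle$.

\begin{definition}
In the following templates, sets that are not mentioned are empty and groups that are not mentioned are trivial. In particular, $\Phi_0$ has only empty sets and trivial groups.
\begin{itemize}
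\item $\Phi_X$ has $|X|=1$ and $\Lambda=\F$.
\item $\Phi_C$ has $|C|=1$ and $\Delta=\F$.
\item $\Phi_{CX}$ has $|C|=|X|=1$, $\Delta=\Lambda=\F$, and $A_1=[1]$.
\item $\Phi_{Y_0}$ has $|Y_0|=1$ and $\Delta=\F$.
\item $\Phi_{Y_1}$ has $|X|=2$, $|Y_1|=3$, and
$A_1=\begin{bmatrix}1&0&1\\0&1&1\end{bmatrix}$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{basic}
\leavevmode
\begin{itemize}
\item[(1)] Each member of $\Mw(\Phi)$ is a minor of a member of $\Mv(\Phi)$. Neither \textup{(T3)} nor the contraction of an element of $C$ changes $\Mv(\Phi)$.
\item[(2)] $\Phi\sim\Phi_0$ if and only if every member of $\Mv(\Phi)$ is graphic.
\item[(3)] $\Phi_{Y_1}\preceq\Phi_X$.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), the claims about (T1)--(T3) are immediate from Definition~\ref{conform}. A shifted element is a column of type (c) with $u=0$. For (T4), take a matrix that virtually conforms to $\Phi$. If $a_q=0$, then $q$ is a loop. If $a_q=e_x$, contract $q$ by pivoting in row $x$. The part in $\F^R$ of a column of type (b) does not change, since either its entry in row $x$ is zero or $d_q=0$. A column of type (c) still differs from column $y$ by $(0,u)$. In both situations, removing column $q$ (and row $x$) therefore leaves a matrix that virtually conforms to the new template, and every such matrix arises in this way.

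For (2), note that $\Mw(\Phi_0)$ is the class of graphic matroids. Also, $\Phi_0$ is a template minor of $\Phi$: make both groups trivial, delete $Y_0\cup Y_1$, contract $C$, and remove $X$. Now apply (1).

For (3), every template minor of $\Phi_{Y_1}$ has trivial groups, $C=\emptyset$, and $|X|\leq2$. So every member of $\Mw(\Phi_{Y_1})$ is represented by a frame matrix with one further row, and hence lies in $\Mv(\Phi_X)$.
\end{proof}

The next two lemmas find $\Phi_{Y_0}$ or $\Phi_{Y_1}$ below a given template. The extra row in the first is adapted from the proof of~\cite[Lemma 3.8]{gvz17}.

\begin{lemma}
\label{graft}
Suppose that $w\in\F^Q$ is supported on $C$, that $A_1w\in\Lambda$, and that $\delta\cdot w=1$ for some $\delta\in\Delta$. Then $\Phi_{Y_0}\preceq\Phi$.
\end{lemma}

\begin{proof}
Delete $Y_0\cup Y_1$. Every template minor of $\Phi_{Y_0}$ has $C=X=Y_1=\emptyset$ and $|Y_0|\leq1$. It therefore suffices to show that $M(F)$ and $M([F\,|\,v])$ lie in $\Mv(\Phi)$ for every frame matrix $F$ and every column $v$.

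Let $R$ consist of the rows of $F$ and a new row $r$, and extend $v$ and the columns of $F$ by a zero in row $r$. Take $d_c=\delta_c(v+e_r)$ for $c\in C$, so that each row of $D$ is $0$ or $\delta$. The columns labelled by $C$ span
\[L=\{(A_1z,(\delta\cdot z)(v+e_r)):z\in\F^C\}.\]
No nonzero vector of $L$ vanishes on $X\cup\{r\}$. Hence contracting $C$ creates no new dependency among the vectors that vanish there. The columns $(0,f)$, for $f$ a column of $F$, thus give $M(F)$. The further column $(A_1w,e_r)$ is of type (b) and is congruent to $(0,v)$ modulo $L$. Including it gives $M([F\,|\,v])$.
\end{proof}

\begin{lemma}
\label{circuit}
Suppose that $C=\emptyset$ and $\Lambda=\{0\}$, and let $K$ be a circuit of $M(A_1)$.
\begin{itemize}
\item[(1)] If $\sum_{q\in K}\delta_q=1$ for some $\delta\in\Delta$, then $\Phi_{Y_0}$ is a template minor of $\Phi$.
\item[(2)] If $|K\cap Y_1|\geq3$, then $\Phi_{Y_1}$ is a template minor of $\Phi$.
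\end{itemize}
\end{lemma}

\begin{proof}
Delete the elements outside $K$. For (1), replace $\Delta$ by $\{0,\delta\}$, shift all of $Y_1$, and contract all but one element of $K$. These contractions are allowed because proper subsets of $K$ are independent. The entries of each row of $A_1$ sum to zero, so each contraction preserves the sum of the entries of $\delta$. We are left with one zero column and $\Delta=\F$. Removing the zero rows gives $\Phi_{Y_0}$.

For (2), replace $\Delta$ by $\{0\}$, shift all but three elements of $Y_1$, and contract $Y_0$. The three remaining elements form a circuit, so (T3) gives $\Phi_{Y_1}$.
\end{proof}

\begin{lemma}
\label{reduce}
If $\Phi_X\npreceq\Phi$ and $\Phi_{Y_0}\npreceq\Phi$, then $\Phi$ has a template minor with trivial groups and $C=\emptyset$ that has the same set $Y_0$ and the same class $\Mv$ as $\Phi$.
\end{lemma}

\begin{proof}
The hypothesis passes to template minors. We remove $\Lambda$, $C$, and $\Delta$ in turn, without changing $\Mv$.

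Let $\lambda\in\Lambda$, and suppose that $\lambda$ is not spanned by $\{a_c:c\in C\}$. Replace $\Lambda$ by $\{0,\lambda\}$ and $\Delta$ by $\{0\}$, delete $Y_0\cup Y_1$, and contract $C$. The image of $\lambda$ is nonzero, so (T3) gives $\Phi_X$, a contradiction. Hence $\lambda=A_1w$ for some $w$ supported on $C$. By Lemma~\ref{graft}, we have $Dw=0$ for every choice of $D$. Thus $(\lambda,0)$ is always a sum of columns labelled by $C$, and replacing a column $(\lambda,f)$ by $(0,f)$ does not change $M(A)/C$. So we may replace $\Lambda$ by $\{0\}$.

Next contract the elements $c\in C$ one at a time. This is allowed when $a_c\neq0$, since $\Lambda=\{0\}$. It is also allowed when $a_c=0$, since Lemma~\ref{graft} with $w=e_c$ then shows that $\Delta$ vanishes at $c$.

Now Lemma~\ref{circuit}(1) shows that $\Delta$ is orthogonal to all circuits of $M(A_1)$, and so lies in the row space of $A_1$. Every choice of $D$ therefore has the form $PA_1$ for some matrix $P$. The invertible map $(s,t)\mapsto(s,t+Ps)$ fixes each column $(0,f)$ and sends each $(a_q,d_q+u)$ to $(a_q,u)$. So we may replace $\Delta$ by $\{0\}$.
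\end{proof}

The following lemma concerns only the matrix $A_1$. It replaces the analysis of stars in~\cite{gvz17}.

\begin{lemma}
\label{laminar}
Let $A_1$ be a binary matrix whose columns are partitioned into $Y_0$ and $Y_1$, and suppose that no circuit of $N=M(A_1)$ contains three elements of $Y_1$. If $Y_0$ is independent or coindependent in $N$, then row operations and removal of zero rows turn $A_1$ into a frame matrix whose columns in $Y_1$ have weight at most one.
\end{lemma}

\begin{proof}
If $Y_0$ is coindependent, choose a basis $B\subseteq Y_1$ and row-reduce so that the columns in $B$ form an identity matrix. Each fundamental circuit has at most two elements in $Y_1$, so this matrix is as required.

If $Y_0$ is independent, choose a basis $B=\{b_1,\dots,b_n\}$ containing $Y_0$, and row-reduce so that there are $n$ rows and column $b_i$ is $e_i$. Let $S_i$ be the set of elements of $Y_1$ whose columns have a $1$ in row $i$. Number the basis so that $|S_1|\leq\dots\leq|S_n|$.

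Any two of these sets are nested or disjoint. Otherwise, some three columns in $Y_1$ have the entries
\[\begin{bmatrix}1&0&1\\0&1&1\end{bmatrix}\]
in two rows $i$ and $j$. These three elements form a circuit of $N/(B-\{b_i,b_j\})$. They therefore lie in a common circuit of $N$, a contradiction.

Let $p(i)$ be the least $j>i$ with $S_i\subseteq S_j$, if there is one. Define a linear map $T$ on $\F^n$ by
\[Te_i=\begin{cases}e_i+e_{p(i)}&\text{if $p(i)$ is defined,}\\ e_i&\text{otherwise.}\end{cases}\]
This map is unitriangular, so it can be carried out by row operations. The columns in $Y_0$ are unit vectors, so their images have weight at most two. Let $y\in Y_1$ have the nonzero column $e_{i_1}+\dots+e_{i_m}$, where $i_1<\dots<i_m$. The sets containing $y$ are exactly $S_{i_1}\subseteq\dots\subseteq S_{i_m}$. Hence $p(i_t)=i_{t+1}$ for $t<m$, and $p(i_m)$ is undefined. The image of the column is
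\[(e_{i_1}+e_{i_2})+\dots+(e_{i_{m-1}}+e_{i_m})+e_{i_m}=e_{i_1}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\Phi_{Y_0}\npreceq\Phi$ and $\Phi_{Y_1}\npreceq\Phi$. Then $\Phi_X\npreceq\Phi$, by Lemma~\ref{basic}(3). Outcome (iii) depends only on $\Mv(\Phi)$, and so does outcome (i), by Lemma~\ref{basic}(2). By Lemma~\ref{reduce}, we may therefore assume that $C=\emptyset$ and that both groups are trivial. By Lemma~\ref{circuit}(2), no circuit of $N=M(A_1)$ contains three elements of $Y_1$.

If $Y_0$ is independent or coindependent in $N$, use (T3) to put $A_1$ in the form given by Lemma~\ref{laminar}. All columns in Definition~\ref{conform} then have weight at most two, so (i) holds.

Otherwise, $Y_0$ is dependent in $N$ and $Y_1$ does not span $N$. Let $M\in\Mv(\Phi)$ have ground set $E$. Since $M|Y_0=N|Y_0$ is dependent, $E-Y_0$ does not span $M^*$. Nor does it span $M$: the part in $\F^X$ of each of its columns is spanned by $\{a_y:y\in Y_1\}$, and this fails for some column in $Y_0$. Hence, for either $M'\in\{M,M^*\}$,
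\[r_{M'}(Y_0)+r_{M'}(E-Y_0)-r(M')<|Y_0|.\]
If $M'$ is vertically $(|Y_0|+1)$-connected, it follows that $Y_0$ spans $M'$. If $M'$ is also simple, then $|E|<2^{|Y_0|}$, because $M'$ is binary. So (iii) holds with $k=|Y_0|+1$ and $l=2^{|Y_0|}$.
\end{proof}

\section{The Role of Shifts}
\label{Shifts}

Define $\Mw^-$ and $\preceq^-$ as in Definition~\ref{operations}, but without (T5). These are the class and the preorder as printed in~\cite{gvz17}. The proof of Lemma~\ref{basic}(2) uses no shifts, so outcome (i) has the same meaning under both definitions, as does outcome (iii). Outcome (ii) does not, and no finite list of templates can make the theorem hold for $\preceq^-$.

\begin{proposition}
\label{noshift}
For $m\geq3$, let $\Theta_m$ be a template with trivial groups and $C=Y_0=\emptyset$ in which $M(A_1)$ is an $m$-element circuit. Then $\Theta_m$ satisfies neither \textup{(i)} nor \textup{(iii)} of Theorem~\ref{main}. Moreover, if $\Mv(\Phi')$ contains a nongraphic matroid with fewer than $m$ elements, then $\Phi'\preceq^-\Theta_m$ does not hold.
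\end{proposition}

\begin{proof}
The matrix~\eqref{fano} shows that $F_7\in\Mv(\Phi_{Y_1})$. By Lemmas~\ref{circuit}(2) and~\ref{basic}(1), some member of $\Mv(\Theta_m)$ has an $F_7$-minor, so (i) fails. Every $M(K_n)$ lies in $\Mv(\Theta_m)$ and is simple and vertically $k$-connected for all $k$, so (iii) fails.

Without shifts, the only operations that can alter $\Theta_m$ are (T3) and deletions from $Y_1$. These do not enlarge $\Mv$, so $\Mw^-(\Theta_m)=\Mv(\Theta_m)$. A member of this class with fewer than $m$ elements uses fewer than $m$ of the vectors $a_y$ in its columns of type (c). Those vectors are independent, so row operations make them unit vectors, and the matroid is graphic.
\end{proof}

The matroid $F_7$ virtually conforms to all five templates in Theorem~\ref{main}. For $\Phi_X$, $\Phi_{Y_0}$, and $\Phi_{Y_1}$ this is visible in~\eqref{fano}, and for $\Phi_C$ and $\Phi_{CX}$ it follows from the proof of Lemma~\ref{graft}. Thus $\Theta_8$ is a counterexample to the theorem for $\preceq^-$. The gap in~\cite{gvz17} is in Lemma 3.9 of that paper. Its proof treats the matroids conforming to the shifted template, but not those obtained when the shifted element is then contracted.

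Suppose that classes $\mathcal{W}(\Phi)\supseteq\Mv(\Phi)$ are chosen so that they never grow under (T1)--(T4) or, as that lemma asserts, under shifts. Induction on the number of operations gives $\mathcal{W}(\Phi)\supseteq\Mw(\Phi)$. In this sense Definition~\ref{operations} is the smallest repair. It also keeps the property needed for applications: by Lemma~\ref{basic}(1), a minor-closed class that contains $\Mv(\Phi)$ contains $\Mw(\Phi')$ whenever $\Phi'\preceq\Phi$.

\end{document}
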